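\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{dfn}[thm]{Definition}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dP}{\mathcal{P}}

\begin{document}
\title{The exact stability threshold for $4$-cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
F\"uredi proved that for $q\ge14$, a $C_4$-free graph on $q^2+q+1$ vertices has at most $\frac12q(q+1)^2$ edges. He, Ma and Yang showed that if $q$ is even and such a graph has at least $\frac12q(q+1)^2-\frac12q+o(q)$ edges, then it lies in a unique polarity graph.

We remove the parity condition and find the exact threshold. For every large $q$ outside three quadratic sequences, $\frac12q(q+1)^2-q+3$ edges suffice, and this is best possible whenever $q$ is a prime power. For every large $q$ without exception, more than $\frac12q(q+1)^2-\frac12q+1$ edges suffice.

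As applications, we determine $\ex(q^2+q+1-t,C_4)$ for $t=1,2,3$ and all large prime powers $q$, confirm McCuaig's conjecture on $q^2+q+1-t$ vertices for each fixed $t\ge0$ and all large prime powers $q$, and obtain an exact supersaturation result for odd $q$.
\end{abstract}

\section{Introduction}

The Tur\'an number $\ex(n,C_4)$ is the largest number of edges in an $n$-vertex graph with no cycle of length four. The best constructions come from finite geometry. For every prime power $q$, Erd\H{o}s, R\'enyi and S\'os \cite{ERS} and Brown \cite{Br} used a polarity of a projective plane to obtain a $C_4$-free graph with $q^2+q+1$ vertices and
$$E_q:=\tfrac12q(q+1)^2$$
edges. (Polarity graphs are defined in Section \ref{sec:pre}; see \cite{FS} for the history of the problem.) F\"uredi showed that this construction cannot be beaten.

\begin{thm}[F\"uredi \cite{Fu83,Fu96}]\label{thm:F}
If $q\ge14$, then $\ex(q^2+q+1,C_4)\le E_q$.
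\end{thm}

He also proved, in unpublished work reported in \cite{HMY2}, that for large $q$ only orthogonal polarity graphs attain $E_q$. A first stability version was found by He, Ma and Yang \cite{HMY1}, who then strengthened it as follows.

\begin{thm}[He, Ma and Yang \cite{HMY2}]\label{thm:HMY}
Fix $c\in(0,1)$ and let $q$ be a large even integer. Every $C_4$-free graph with $q^2+q+1$ vertices and at least $E_q-\frac c2q$ edges is a subgraph of a unique polarity graph of order $q$.
\end{thm}

To our knowledge this has remained the strongest result of its kind; see \cite{Lo} for a recent application. It is pointed out in \cite{HMY2} that the method used there stops at $E_q-\frac12q$, and that the conclusion can fail at $E_q-q+2$. Our first main result closes this gap for almost all $q$, odd as well as even. Call $q$ \emph{exceptional} if it equals $s^2+1$, $4s^2-1$ or $4s^2+2$ for some integer $s$.

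\begin{thm}\label{thm:main}
Let $q$ be a sufficiently large integer and let $G$ be a $C_4$-free graph on $q^2+q+1$ vertices. Suppose that
\begin{itemize}
\item[\bf(A)] $q$ is not exceptional and $e(G)\ge E_q-q+3$, or
\item[\bf(B)] $e(G)>E_q-\frac12q+1$.
\end{itemize}
Then $G$ is a subgraph of a unique polarity graph of order $q$ on $V(G)$.
\end{thm}

Part (B) alone contains Theorem \ref{thm:HMY} and extends it to odd $q$. Part (A) covers all large multiples of $4$, and all large prime powers $q$ for which $q-1$ is not a square.

The bound in (A) is best possible for every prime power $q$. In an orthogonal polarity graph, take two absolute points $a,v$ and a neighbor $v'$ of $v$ not adjacent to $a$. Replace the $q$ edges at $a$ by $av$ and $av'$. As $vv'$ was in no triangle, the new graph is $C_4$-free. It has $E_q-q+2$ edges, and it lies in no polarity graph of order $q$ because $v'$ has degree $q+2$.

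Our second main result describes the graphs whose size is within any constant multiple of $q$ from the maximum. A \emph{polar configuration of order $q$} is a graph, with loops allowed, in which every vertex has exactly $q+1$ neighbors and any two distinct vertices have at most one common neighbor. Here a vertex with a loop counts as its own neighbor.

\begin{thm}\label{thm:structure}
For every $K$ there is $K'$ such that the following holds for large $q$. Let $G$ be a $C_4$-free graph with
$$\big||V(G)|-(q^2+q+1)\big|\le K\quad\mbox{and}\quad 2e(G)\ge(q+1)|V(G)|-Kq.$$
Then there is a set $X$ of at most $K'$ vertices such that $G-X$ is a subgraph of a polar configuration of order $q$ with at most $q^2+q+1+K'$ vertices.
\end{thm}

We turn to applications. Let $\lambda(q)$ be the largest size of a polarity graph of order $q$, or $0$ if there is none. Theorem \ref{thm:main} immediately improves the corresponding bound of \cite{HMY2}.

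\begin{corollary}\label{cor:lambda}
If $q$ is large and not exceptional, then $\ex(q^2+q+1,C_4)\le\max\{\lambda(q),E_q-q+2\}$.
\end{corollary}

For instance, $\ex(q^2+q+1,C_4)\le E_q-q+2$ for all large $q\equiv14\pmod{16}$, since the Bruck--Ryser theorem \cite{BR} rules out planes of these orders.

Firke, Kosek, Nash and Williford \cite{FKNW}, following a question of Lazebnik, asked whether $\ex(q^2+q,C_4)\le E_q-q$. They proved this for even $q$, and announced a description of the extremal graphs for large even $q$. Ma and Yang \cite{MY} obtained asymptotic bounds on $\ex(q^2+q+1-t,C_4)$ for large $t$. McCuaig conjectured (see \cite{FS}) that every extremal $C_4$-free graph is a subgraph of a polarity graph. We prove the following.

\begin{thm}\label{thm:turan}
Fix an integer $t\ge0$ and let $q$ be large. Every $C_4$-free graph with $q^2+q+1-t$ vertices and at least $E_q-tq-0.49q$ edges is a subgraph of a polarity graph of order $q$.
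\end{thm}

\begin{corollary}\label{cor:turan}
For fixed $t\ge0$ and large prime powers $q$, every extremal graph for $\ex(q^2+q+1-t,C_4)$ is an induced subgraph of a polarity graph of order $q$. Moreover, for all large integers $q$,
\begin{gather*}
\ex(q^2+q,C_4)\le E_q-q,\qquad \ex(q^2+q-1,C_4)\le E_q-2q,\\
\ex(q^2+q-2,C_4)\le E_q-3q+1,
\end{gather*}
with equality when $q$ is a prime power.
\end{corollary}

Finally, let $h(n)$ be the least number of $4$-cycles in an $n$-vertex graph with $\ex(n,C_4)+1$ edges. Erd\H{o}s and Simonovits \cite{ES} conjectured that $h(n)\ge(1+o(1))\sqrt n$. He, Ma and Yang \cite{HMY1} proved that $h(q^2+q+1)=q-1$ when $q$ is a large power of $2$. The exact threshold extends this to odd orders.

\begin{corollary}\label{cor:super}
If $q$ is a large prime power and $q-1$ is not a square, then $h(q^2+q+1)=q-1$.
\end{corollary}

Section \ref{sec:pre} contains notation and basic identities, and Section \ref{sec:outline} gives the plan of the proof. Theorem \ref{thm:structure} is proved in Sections \ref{sec:tame} and \ref{sec:regular}, and Theorem \ref{thm:main} in Sections \ref{sec:loops} and \ref{sec:polarity}. The applications are derived in Sections \ref{sec:turan} and \ref{sec:super}. Section \ref{sec:end} discusses what remains open.

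\section{Preliminaries}\label{sec:pre}

\subsection{General notation}

From now on $k=q+1$ and $n=q^2+q+1$, so that $nk=2E_q+k$. The integer $q$ is large in terms of the fixed parameters $K$, $C$ and $t$, on which implied constants may depend.

A \emph{loop graph} is a graph in which some vertices are \emph{looped}. We have $v\in N(v)$ exactly when $v$ is looped, and $d(v)=|N(v)|$. Loops are never called edges and are not counted by $e(\cdot)$, and the word \emph{graph} alone means a simple graph. A loop graph is \emph{linear} if any two distinct vertices have at most one common neighbor. For graphs this is the same as being $C_4$-free. In a linear loop graph, two looped vertices are never adjacent and no triangle contains a looped vertex.

Consider a linear loop graph on a vertex set $V$. Its \emph{excess} is $r=|V|-n$. As in \cite{MY}, the \emph{deficiency} of a vertex is $f(v)=k-d(v)$, which may be negative, and $f(S)=\sum_{v\in S}f(v)$. Let $U(v)$ be the set of vertices $u\ne v$ having no common neighbor with $v$. This defines a graph $U$ on $V$, whose adjacency matrix we also denote by $U$. Let $A$ be the adjacency matrix of the loop graph, with $A(v,v)=1$ for looped $v$. If $J$ is the all-ones matrix and $F$ is the diagonal matrix of deficiencies, then
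\begin{equation}\label{eq:A2}
A^2=J+qI-F-U.
\end{equation}

\subsection{Linear loop graphs}

\begin{prop}
For all vertices $x,y$ of a linear loop graph,
\begin{gather}
|U(y)|=r+qf(y)+f(N(y)),\label{eq:U}\\
A^3(x,y)=d(x)+(q-f(y))A(x,y)-|N(x)\cap U(y)|,\label{eq:A3}\\
|N(x)\cap U(y)|-|N(y)\cap U(x)|=(f(y)-f(x))(1-A(x,y)).\label{eq:swap}
\end{gather}
If all deficiencies are nonnegative and $x\ne y$, then
\begin{equation}\label{eq:codeg}
|U(x)\cap U(y)|\le r+f(x)f(y)+f(N(x))+f(N(y))+q\,U(x,y).
\end{equation}
\end{prop}

\begin{proof}
Exactly $\sum_{w\in N(y)}(d(w)-1)=qd(y)-f(N(y))$ other vertices have a common neighbor with $y$, which gives \eqref{eq:U}. Multiplying \eqref{eq:A2} by $A$ gives \eqref{eq:A3}, and the symmetry of $A^3$ gives \eqref{eq:swap}.

Put $M=F+U$ and view $f,d$ as column vectors. By \eqref{eq:A2} we have $MA=AM+f\one^T-\one f^T$, so
$$AMA=(J+qI-M)M+(Af)\one^T-df^T.$$
By \eqref{eq:U}, column $y$ of $M$ has sum $r+kf(y)+f(N(y))$. Hence the right side of \eqref{eq:codeg} equals $(AMA)(x,y)+M^2(x,y)$. As $M$ is nonnegative, this is at least $U^2(x,y)$.
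\end{proof}

\subsection{Polarity graphs and polar configurations}

In a polar configuration (always of order $q$), the graph $U$ is $r$-regular by \eqref{eq:U}, so $r\ge0$. We have $r=0$ exactly when $A$ is a symmetric incidence matrix of a projective plane of order $q$, that is, when it describes a polarity. In this case the looped vertices are the \emph{absolute points}, and erasing the loops leaves a \emph{polarity graph}. A polar configuration $H$ with $L$ loops has
\begin{equation}\label{eq:eH}
e(H)=\frac{(n+r)k-L}2=E_q+\frac{(r+1)k-L}2.
\end{equation}

\begin{thm}[Baer \cite{Ba}]\label{thm:baer}
A polarity of a projective plane of order $q$ has at least $q+1$ absolute points.
\end{thm}

So a polarity graph has at most $E_q$ edges. It is \emph{orthogonal} if it has exactly $E_q$, and such graphs exist for all prime powers $q$. For polarity graphs, the next lemma and its use in excluding foreign edges are due to He, Ma and Yang \cite{HMY1,HMY2}.

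\begin{lem}\label{lem:paths}
Let $u,v$ be distinct nonadjacent vertices of a polar configuration $H$ of excess $r$, and let $\dP(uv)$ be the set of paths of length three between them. These paths are edge-disjoint, each vertex other than $u,v$ is on at most two of them, and $|\dP(uv)|\ge q-1-r$. If $r=0$ and $u,v$ are looped, then $|\dP(uv)|=q-1$.

Consequently, a $C_4$-free graph $G$ with $V(G)\subseteq V(H)$ and $uv\in E(G)$ misses at least $q-1-r-2|V(H)\setminus V(G)|$ edges of $H[V(G)]$.
\end{lem}

\begin{proof}
By \eqref{eq:A3}, there are between $k-r$ and $k$ walks $uzpv$. By linearity each of $z,p$ determines the other. Such a walk fails to be a path only if $z=u$, $p=v$ or $z=p$. Each of these occurs for at most one walk. The first occurs exactly when $u$ is looped, and the second exactly when $v$ is looped. The third excludes the other two, since looped vertices are nonadjacent. Two paths with a common edge would have to be $uzpv$ and $upzv$, against linearity. Finally, $G$ misses an edge from each path of $\dP(uv)$ inside $V(G)$.
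\end{proof}

\section{Proof outline of Theorem \ref{thm:main}}\label{sec:outline}

The proof in \cite{HMY2} uses parity to find many pairwise intersecting neighborhoods, and then applies embedding theorems for partial planes. We first complete the graph to a regular object, and only afterwards show that this object is a plane.

\medskip
\noindent{\bf Step 1.} After deleting $O(1)$ vertices, all degrees are at most $q+1$ and the deficiency is well spread (Section \ref{sec:tame}).

\noindent{\bf Step 2.} We use \eqref{eq:swap} to locate the missing edges and add them one at a time. The remaining deficiency comes mostly from missing vertices, which appear as cliques of $U$. This yields a polar configuration (Section \ref{sec:regular}).

\noindent{\bf Step 3.} We bound from below the number of loops in configurations of excess one or two (Section \ref{sec:loops}). The exceptional orders arise only here.

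\noindent{\bf Step 4.} We put the deleted vertices back. Counting edges forces the excess to be zero, and an exact analysis at a single vertex finishes the proof (Section \ref{sec:polarity}).

\section{Reducing to tame graphs}\label{sec:tame}

\begin{dfn}
Let $\delta=10^{-10}$ and let $C$ be a positive integer. A linear loop graph is \emph{$C$-tame} if $|r|\le C$, $f(V)\le Cq$, and every vertex $v$ satisfies
$$0\le f(v)\le\delta q/C\quad\mbox{and}\quad f(N(v))\le q/50.$$
It is \emph{strongly $C$-tame} if moreover $f(N(v))\le q/100$ for all $v$.
\end{dfn}

\begin{lem}\label{lem:tame}
Let $G$ be as in Theorem \ref{thm:structure}. Then $\Delta(G)=O(q)$, and there are an integer $C=O(1)$ and a set $X$ of at most $C$ vertices such that $G-X$ is strongly $C$-tame.
\end{lem}

\begin{proof}
The hypothesis says that $|r|\le K$ and $f(V)\le Kq$. Summing \eqref{eq:U} over $V$ gives $0\le r|V|+(2q+1)f(V)-\sum_vf(v)^2$. Thus $\sum_vf(v)^2=O(q^2)$, and in particular $\Delta(G)=O(q)$.

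Let $P=\{v:f(v)<0\}$, $\gamma=-f(P)\ge|P|$ and $\pi(u)=|N(u)\cap P|$. Then $D:=\sum_u\pi(u)=k|P|+\gamma$, and $\sum_u\pi(u)^2\le|P|^2+D$ by linearity. Since $|V|\le k^2$, it follows that
$$\sum_u\big(\pi(u)-|P|/k\big)^2\le D\le(k+1)\gamma.$$
Summing \eqref{eq:U} over $P$ and using the Cauchy--Schwarz inequality, we get
$$q\gamma\le r|P|+\frac{|P|}kf(V)+\sum_uf(u)\Big(\pi(u)-\frac{|P|}k\Big)\le2K\gamma+O(q^{3/2}\gamma^{1/2}).$$
So $\gamma=O(q)$, and $\sum_v|f(v)|\le K_1q$ for a positive integer $K_1$ depending only on $K$.

Give each vertex the weight $|f(v)|$, and list the weights as $w_1\ge w_2\ge\cdots$. Because the harmonic series diverges, there is $j$ with $1000K_1\le j=O(1)$ and $jw_j\le\delta q/10$. Let $X_1$ consist of the first $j$ vertices. Let $X_2$ consist of all $v$ for which $N(v)\setminus X_1$ has weight more than $q/200$. Then $|X_2|<400K_1$, since $400K_1$ such sets would have a union of weight more than $2K_1q-\binom{400K_1}2w_j>K_1q$.

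Put $X=X_1\cup X_2$ and $C=3j$, so $|X|\le2j$. Let primes refer to $G-X$. Then $|r'|\le C$ and $f'(V')\le K_1q+k|X|\le Cq$. For $v\notin X$ we have $f'(v)\le w_j+|X|\le\delta q/C$. As $v$ has at most one common neighbor with each vertex of $X$, also $f'(N'(v))\le q/200+|X|\le q/100$. Now \eqref{eq:U} gives $0\le C+qf'(v)+q/100$, so the integer $f'(v)$ is nonnegative.
\end{proof}

\section{Finding a polar configuration}\label{sec:regular}

In a tame loop graph, let $V_0=\{v:f(v)=0\}$, $T=V\setminus V_0$ and $N_0(v)=N(v)\cap V_0$.

\subsection{Adding edges and loops}

\begin{lem}\label{lem:saturate}
By adding edges and loops, every strongly $C$-tame loop graph can be turned into a $C$-tame one in which $f(y)<10C$ and $|U(y)\cap V_0|=O(1)$ for all $y$.
\end{lem}

We first prove four claims about an arbitrary $C$-tame loop graph. By tameness and \eqref{eq:U}, we have $|T|\le Cq$ and
\begin{equation}\label{eq:basic}
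|N_0(v)|\ge0.97q\ \mbox{ for } v\in V,\qquad |U(x)|\le0.03q\ \mbox{ for } x\in V_0.
\end{equation}
For vertices $y,w$, possibly equal, define $g(y,w)=|N_0(y)\cap U(w)|$. Define also
$$B(y)=\{w\in V:N_0(w)\subseteq U(y)\}.$$
The members of $B(y)$ are the candidates for new neighbors of $y$.

\begin{claim}\label{cl:sum}
Let $x\in V_0$ and $y\in V$. The sum $\sum_{w\in N(x)}g(y,w)$ is at least $0.97q$ if $x\in U(y)$, and at most $|U(x)|$ otherwise.
\end{claim}

\begin{proof}
By \eqref{eq:swap}, the sum equals
$$\sum_{z\in N_0(y)}|N(x)\cap U(z)|=\sum_{z\in N_0(y)}|N(z)\cap U(x)|.$$
The sets $N(z)$ here all contain $y$ and are otherwise disjoint.
\end{proof}

If $w\notin B(y)$, we may apply this claim to some $x\in N_0(w)\setminus U(y)$ and get
\begin{equation}\label{eq:poor}
g(y,w)\le0.03q.
\end{equation}
If $w\in B(y)$, then $g(w,y)\ge0.97q$, so $y\in B(w)$ by \eqref{eq:poor}. Thus the relation $B$ is symmetric. Also, $w\in B(y)$ implies $y,w\in T$ by \eqref{eq:basic}, and $w\notin N(y)$ by the definition of $U(y)$.

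\begin{claim}\label{cl:cover}
Every $y$ satisfies $|U(y)\cap V_0|\le k|B(y)|+2(f(y)+2C)^2$. If $f(y)\ge10C$, then $|B(y)|\ge f(y)/2$.
\end{claim}

\begin{proof}
By \eqref{eq:U} and linearity,
$$\Sigma:=\sum_wg(y,w)=\sum_{z\in N_0(y)}|U(z)|\le kC+kf(y)+f(V)\le k(f(y)+2C).$$
Let $w\notin B(y)$. By \eqref{eq:poor} there are at least $0.94q$ vertices $z\in N_0(y)\setminus U(w)$, and Claim \ref{cl:sum} gives $g(w,y)\le|U(z)|$ for each of them. Hence $g(w,y)\le\Sigma/(0.94q)$. Let $W$ be the set of vertices of $U(y)\cap V_0$ with no neighbor in $B(y)$. Using Claim \ref{cl:sum} again,
$$0.97q|W|\le\sum_{x\in W}\sum_{w\in N(x)}g(y,w)\le\sum_{w\notin B(y)}g(y,w)g(w,y)\le\frac{\Sigma^2}{0.94q}.$$
So $|W|\le2(f(y)+2C)^2$, which proves the first assertion. If $f(y)\ge10C$, this error term is at most $3\delta qf(y)$. The second assertion then follows from $|U(y)\cap V_0|\ge qf(y)-C-Cq$.
\end{proof}

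For the next two claims, suppose that $T_B=\{y:B(y)\ne\emptyset\}$ is nonempty. Put
$$\Phi=\max_vf(v)\quad\mbox{and}\quad\theta=10\sqrt{Cq/\Phi}.$$
Tameness gives $\theta\ge10^6C$ and $\theta\Phi\le10^{-4}q$.

\begin{claim}\label{cl:small}
Some $y\in T_B$ has $f(y)\le\theta$.
\end{claim}

\begin{proof}
Suppose not. Then $\Phi>\theta$ and $|T_B|\le Cq/\theta=\theta\Phi/100$. Choose $p$ with $f(p)=\Phi$. By Claim \ref{cl:cover}, $p\in T_B$ and $|B(y)|\ge f(y)/2$ for all $y\in T_B$.

Let $y\ne y'$. The sets $N_0(w)$ with $w\in B(y)\cap B(y')$ have size at least $0.97q$ and pairwise share at most one vertex. They all lie in $U(y)\cap U(y')$, which has size at most $1.05q+f(y)f(y')$ by \eqref{eq:codeg}. Therefore $|B(y)\cap B(y')|\le1$ if $f(y)f(y')\le q/4$, and $|B(y)\cap B(y')|=O(1)$ if $f(y)f(y')=O(q)$.

If at least $\Phi/4$ vertices $y\in B(p)$ have $f(y)\le\sqrt q/2$, then their sets $B(y)\setminus\{p\}$ are disjoint subsets of $T_B$ of size at least $\theta/3$. So $|T_B|\ge\theta\Phi/12$, a contradiction.

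Otherwise more than $\Phi/4$ vertices $y\in B(p)$ have $f(y)>\sqrt q/2$. This forces $\sqrt q/2<\Phi\le8C\sqrt q$. Their sets $B(y)$ have size at least $\sqrt q/4$, and pairwise intersections bounded by a constant $c\ge1$. Any $\lfloor\sqrt q/(8c)\rfloor$ of these sets cover $\Omega(q)$ vertices. But $|T_B|\le Cq/\theta=O(q^{3/4})$, again a contradiction.
\end{proof}

\begin{claim}\label{cl:add}
If $f(y)\le\theta$ and $w\in B(y)$, then adding $yw$ (a loop if $y=w$) preserves linearity.
\end{claim}

\begin{proof}
Let $a=f(y)$. We first observe that there is no $p\in N(w)\setminus N_0(w)$ such that
\begin{equation}\label{eq:pencil}
|(N(u)\cap U(y))\setminus\{p\}|\ge a-f(u)\quad\mbox{for all but at most one } u\in N(p).
\end{equation}
Indeed, the sets on the left are disjoint for $u\in N(p)$, and the one with $u=w$ contains $N_0(w)$. So \eqref{eq:pencil} would give
$$|U(y)|\ge0.97q+(d(p)-2)a-f(N(p))\ge0.95q+qa-(\Phi+1)a\ge qa+0.94q,$$
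whereas $|U(y)|\le C+qa+q/50$ by \eqref{eq:U}.

Suppose that $p\in N(w)\setminus U(y)$. Then $p\notin N_0(w)$ and $p\ne y$. At most one $u\in N(p)$ lies in $N(y)$, so \eqref{eq:swap} gives \eqref{eq:pencil}. This contradiction shows that $N(w)\subseteq U(y)$, that is, $A^3(y,w)=0$.

A failure of linearity is a $2\times2$ all-ones submatrix of the new adjacency matrix. It cannot contain exactly one new entry, as $A^3(y,w)=0$. So it contains two, which means that $y\ne w$ and both are looped. Take $p=w$. Every $u\in N(w)$ has $y\in N(y)\cap U(u)$, and $u\notin N(y)$ because $w\in U(y)$. Thus \eqref{eq:swap} gives $|N(u)\cap U(y)|\ge1+a-f(u)$. Once more \eqref{eq:pencil} holds, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:saturate}]
While $T_B\ne\emptyset$, add a pair $yw$ given by Claims \ref{cl:small} and \ref{cl:add}, and recompute all the quantities. As $y,w\in T$, deficiencies stay nonnegative and never increase. So the only condition of tameness to check is $f(N(v))\le q/50$.

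In one step, $f(N(v))$ grows by at most $\Phi$ if $v=y$, by at most $\theta$ if $v=w$, and not at all otherwise. Put $\Phi_i=2^{-i}\delta q/C$ and $\theta_i=15\sqrt{Cq/\Phi_i}$. During the steps with $\Phi_{i+1}<\Phi\le\Phi_i$ we have $\theta\le\theta_i$. Each step involving $v$ lowers $f(v)$ by one, so in these steps $v$ acts as $y$ at most $\theta_i$ times and as $w$ at most $\Phi_i$ times. The total growth of $f(N(v))$ is therefore at most
$$\sum_{i\ge0}2\theta_i\Phi_i=30\sqrt\delta\,q\sum_{i\ge0}2^{-i/2}<q/100.$$
Hence the loop graph stays $C$-tame until $T_B=\emptyset$. Claim \ref{cl:cover} then gives the conclusion.
\end{proof}

\subsection{Adding vertices}

The cliques below are found by a simple form of the claw-and-clique argument of Bruck \cite{Bk}.

\begin{proof}[Proof of Theorem \ref{thm:structure}]
Apply Lemma \ref{lem:tame} and then Lemma \ref{lem:saturate}, and work in the resulting loop graph. Let $T'=\{y\in T:|N(y)\cap T|\le q^{3/4}\}$. Since $\sum_y\binom{|N(y)\cap T|}2\le\binom{|T|}2$, we have $|T\setminus T'|=O(q^{1/2})$. Consider the graph $\Gamma=U[T']$. By \eqref{eq:U} and Lemma \ref{lem:saturate}, each $y\in T'$ has degree $qf(y)+O(q^{3/4})$ in $\Gamma$. By \eqref{eq:codeg}, two nonadjacent vertices of $\Gamma$ have $O(q^{3/4})$ common neighbors in $\Gamma$. As $|T'|\le Cq$, independent sets of $\Gamma$ have size at most $C$.

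Let $\{y_1,\dots,y_m\}$ be an independent set of maximum size (empty if $T'=\emptyset$). Let $Q_i$ consist of $y_i$ and those of its $\Gamma$-neighbors which are $\Gamma$-adjacent to no other $y_j$. The sets $Q_i$ are disjoint and cover all but $O(q^{3/4})$ vertices of $T$, and $|Q_i|=qf(y_i)+O(q^{3/4})$. Each $Q_i$ is a clique of $\Gamma$, since two nonadjacent members could replace $y_i$.

The vertices of a clique of $U$ have disjoint neighborhoods, so $|Q_i|\le|V|/(k-10C)=q+O(1)$. Thus $f(y_i)=1$. Every vertex of $Q_i$ can replace $y_i$ in the independent set, so $f=1$ throughout $Q_i$.

For each $i$, add a new vertex joined to $\min\{k,|Q_i|\}$ vertices of $Q_i$. The result is linear, because the $Q_i$ are disjoint cliques of $U$. Its deficiencies are nonnegative and sum to $O(q^{3/4})$, so it is strongly $2C$-tame. Apply Lemma \ref{lem:saturate} once more, and call the outcome $H$. Every vertex $y$ of $H$ has $|U(y)|\le|T|+O(1)=O(q^{3/4})$, and so $f(y)=0$ by \eqref{eq:U}. Hence $H$ is a polar configuration of excess at most $2C$ containing $G-X$.
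\end{proof}

\section{Counting loops}\label{sec:loops}

We need an analogue of Theorem \ref{thm:baer} for positive excess.

\begin{lem}\label{lem:loops}
Let $q$ be large and let $H$ be a polar configuration of excess $r$ with $L$ loops.
\begin{itemize}
\item[(a)] If $r=1$, then $q-1$ is a square and $L>k$.
\item[(b)] If $r=2$ and $q$ is not exceptional, then $L\ge q-2$.
\end{itemize}
\end{lem}

The proof combines a parity count with the classical trace method, familiar from the friendship theorem and from graphs close to the Moore bound (see e.g.\ \cite{DP}). The loopless case of (a) goes back to Parsons \cite{Pa}.

\subsection{Parity and traces}

Assume $r\in\{1,2\}$. Let $\Lambda$ be the set of looped vertices, let $\ell(v)=|N(v)\cap\Lambda|$, and let $Z$ be the set of $v$ with $|N(v)\cap U(v)|$ odd. As $A^3(v,v)=\sum_{x,y\in N(v)}A(x,y)\equiv\ell(v)\pmod2$, equation \eqref{eq:A3} gives
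\begin{equation}\label{eq:parity}
\ell(v)+|N(v)\cap U(v)|\equiv q+1+qA(v,v)\pmod2.
\end{equation}
If $q$ is even, then $Z$ contains every $v$ with $\ell(v)=0$. Since $\sum_v\ell(v)=Lk$,
\begin{equation}\label{eq:even}
|Z|\ge|V|-Lk+\sum_v\max\{\ell(v)-1,0\}\qquad(q\mbox{ even}).
\end{equation}
If $q$ is odd, then $Z$ contains every $v\notin\Lambda$ with $\ell(v)=1$. Each looped vertex has at least $q-(L-1)$ such neighbors. Together with $k|V|=2e(H)+L$, this shows that
\begin{equation}\label{eq:odd}
|Z|\ge L(k-L)\ \mbox{ and $L$ is even}\qquad(q\mbox{ odd}).
\end{equation}

The matrices $A,U,J$ commute. For an eigenvalue $\mu$ of $U$, let $W_\mu$ be the intersection of its eigenspace with $\one^\perp$, and let $\tau_\mu$ be the trace of $A$ on $W_\mu$. On this space $A^2=(q-\mu)I$, so $\tau_\mu=m_\mu\sqrt{q-\mu}$ for an integer $m_\mu\equiv\dim W_\mu\pmod 2$. As $W_\mu$ has a basis over $\mathbb Q(\mu)$, we have $\tau_\mu\in\mathbb Q(\mu)$. Thus $\tau_\mu=0$ unless $q-\mu$ is a square in $\mathbb Q(\mu)$. Moreover,
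\begin{equation}\label{eq:trace}
L=k+\sum_\mu\tau_\mu,\qquad|Z|\le\tr(AU)=rk+\sum_\mu\mu\tau_\mu.
\end{equation}

\begin{claim}\label{cl:irr}
If $q$ is odd and $\mu$ is irrational, then $\tau_\mu=0$.
\end{claim}

\begin{proof}
Here $r=2$, so $U$ is a union of cycles and $\mu=\zeta+\zeta^{-1}$ for a root of unity $\zeta$. Suppose that $q-\mu=\beta^2$ with $\beta\in\mathbb Q(\mu)$. Being an algebraic integer, $\beta$ lies in $\mathbb Z[\zeta]$.

If $4$ divides the order of $\zeta$, then $\mathbb Z[\zeta]=\mathbb Z[\zeta^2]\oplus\zeta\mathbb Z[\zeta^2]$, and $\mu$ lies in the second summand. Writing $\beta=\beta_0+\zeta\beta_1$ accordingly, we get $\mu=-2\zeta\beta_0\beta_1$. Then $\mu/2$ is a nonzero algebraic integer with all conjugates in $(-1,1)$, which is impossible.

Otherwise $\mu=\epsilon\nu$, where $\epsilon=\pm1$, $\nu=\xi+\xi^{-1}$, and $\xi$ has odd order at least $5$. The automorphism $\sigma:\xi\mapsto\xi^2$ of $\mathbb Z[\xi]$ satisfies $\sigma(\beta)\equiv\beta^2\pmod2$. Squaring gives $\sigma(q-\mu)\equiv(q-\mu)^2\pmod4$. Since $\sigma(\nu)=\nu^2-2$ and $q$ is odd, this says
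$$\tfrac{1+\epsilon}2\,\nu^2+\nu\equiv\tbinom q2+1\pmod2.$$
For either sign we deduce that $0\equiv\nu^4+\nu\equiv\xi^{-4}(\xi^3-1)(\xi^5-1)\pmod2$. Roots of unity of odd order remain distinct modulo a prime above $2$, so $\xi$ has order $5$. Then $\beta\in\mathbb Q(\sqrt5)$, and its conjugate $\beta'$ satisfies $\beta^2-\beta'^2=\pm\sqrt5$. The integers $\beta+\beta'$ and $(\beta-\beta')/\sqrt5$ must both be $\pm1$. This bounds $\beta$, and hence $q$.
\end{proof}

\begin{claim}\label{cl:odd}
If $q$ is odd and $L<k$, then there is $\mu\in\{1,-1\}$ such that $q-\mu$ is a square and $L=\mu+1$.
\end{claim}

\begin{proof}
At most one of $q-2,\dots,q+2$ is a square. So by Claim \ref{cl:irr} and \eqref{eq:trace}, exactly one $\mu$ has $\tau_\mu\ne0$. Both $\mu$ and $s=\sqrt{q-\mu}$ are integers, and $s$ divides $k-L$. By \eqref{eq:odd} and \eqref{eq:trace}, $L(k-L)\le rk-\mu(k-L)\le4k$. As $k-L\ge s$, this forces $L\le4$. Now the large integer $s$ divides $k-L-s^2=\mu+1-L$, so $L=\mu+1$. Since $L$ is even, $\mu=\pm1$.
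\end{proof}

\subsection{The completion of the proof of Lemma \ref{lem:loops}}

\begin{proof}[Proof of (a)]
Here $U$ is a perfect matching. Since $\dim W_1+\dim W_{-1}=n$ is odd, some $\mu\in\{1,-1\}$ has $\tau_\mu\ne0$. Then $q-\mu$ is a square, so this $\mu$ is unique. We have
$$L=k+\tau_\mu\quad\mbox{and}\quad|Z|=\tr(AU)=k+\mu\tau_\mu.$$

Suppose that $L<k$. Then $L\le k-\sqrt{q-1}$ and $|Z|\le2k$. For even $q$ this contradicts \eqref{eq:even}. For odd $q$, Claim \ref{cl:odd} leaves two cases. If $\mu=1$, then $L=|Z|=2$, contradicting \eqref{eq:odd}. If $\mu=-1$, then $L=0$ and $|Z|=2k$, whereas \eqref{eq:parity} gives $Z=\emptyset$.

So every polar configuration of excess one has more than $k$ loops. The matrix $AU$ is symmetric, has entries $0$ and $1$, and satisfies $(AU)^2=A^2$. It therefore describes another such configuration. Hence $\tau_\mu>0$ and $\mu\tau_\mu>0$, so $\mu=1$.
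\end{proof}

\begin{proof}[Proof of (b)]
If $q$ is odd, then neither $q-1$ nor $q+1$ is a square, and Claim \ref{cl:odd} gives $L\ge k$. So let $q$ be even. Then $q-2$ is not a square, and $\tau_2=0$. The $2$-eigenspace of $U$ is spanned by the indicator vectors of the cycles $Q$ of $U$, and is invariant under $A$. Hence each $H[Q]$ is regular, say of degree $k_Q$, and $\sum_Qk_Q=k+\tau_2=k$. We assert that
\begin{equation}\label{eq:cycle}
|Z\cap Q|\le4k_Q-2\min\{2,|\Lambda\cap Q|\}.
\end{equation}
This is clear if $Z\cap Q=\emptyset$, so assume otherwise. Label $Q$ cyclically as $(x_i)_{i\in\mathbb Z}$ with period $m=|Q|$, taking $x_0$ looped if possible. Put $a(i,j)=A(x_i,x_j)$. From $AU=UA$ we get
$$a(i,j+1)+a(i,j-1)=a(i+1,j)+a(i-1,j).$$
Thus on the pairs with $i+j$ odd we can write $a(i,j)=\varphi(i+j)+\psi(i-j)$. The arguments $i+j$ and $i-j$ range independently over the odd integers, and $a$ takes at most two values. So $\varphi$ or $\psi$ is constant. If $\varphi$ were constant, then $a(i,i+1)=a(i-1,i)=a(i,i-1)$ for all $i$, giving $Z\cap Q=\emptyset$. Hence $a(i,j)=a(0,i+j)$ whenever $i+j$ is odd, and
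$$|Z\cap Q|\le2\sum_{i=0}^{m-1}a(0,2i+1)=4k_Q-2\sum_{i=0}^{m-1}a(0,2i).$$
If $m$ is even and $x_0$ is looped, the last sum is at least $a(0,0)+a(0,m)=2$. If $m$ is odd, then $a(0,2i)=a(0,2i+m)=a(i,i+m)=a(i,i)$, so the last sum equals $|\Lambda\cap Q|$. This proves \eqref{eq:cycle}, and summing gives $|Z|\le4k-2\min\{2,L\}$.

By \eqref{eq:even} we now have $L\ge5$, and so $|Z|\le4q$. The complement of $U[\Lambda]$ is connected, because $U$ has degree two and $L\ge5$. So the sets $N(v)\cap\Lambda$ form a connected hypergraph on $\Lambda$, and the sum in \eqref{eq:even} is at least $L-1$. Hence
$$4q\ge|Z|\ge(qk+3)-Lk+(L-1)=q(k-L)+2,$$
which gives $k-L\le3$.
\end{proof}

\section{Finding a polarity}\label{sec:polarity}

\subsection{Returning the deleted vertices}

\begin{lem}\label{lem:map}
Let $G$ be as in Theorem \ref{thm:structure}. There are a polar configuration $H$ of excess $r=O(1)$ and a map $\phi:V(G)\to V(H)$ sending all but $O(q^{2/3})$ edges of $G$ to distinct edges of $H$.
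\end{lem}

\begin{proof}
Take $X$ and $H$ from Theorem \ref{thm:structure}, and let $\phi$ be the identity outside $X$. Fix $x\in X$. Put $S=N_G(x)\setminus X$ and $\sigma(h)=|N_H(h)\cap S|$ for $h\in V(H)$. In $G-X$ every vertex has at most one neighbor in $S$. As $\Delta(G)=O(q)$, it follows that
\begin{equation}\label{eq:sigma}
\sum_h\max\{\sigma(h)-1,0\}\le k|V(H)|-2e(G-X)=O(q).
\end{equation}
We choose $\phi(x)$ so that $|S\setminus N_H(\phi(x))|=O(q^{2/3})$. If $|S|\le q^{2/3}$, any vertex will do. Otherwise let $\phi(x)=h_0$ maximize $\sigma$. Since $\sum_h\sigma(h)(\sigma(h)-1)\ge|S|(|S|-1-r)$, \eqref{eq:sigma} gives $\sigma(h_0)=\Omega(q^{1/3})$. Let $S'=S\setminus N_H(h_0)$. At least $|S'|(\sigma(h_0)-r)$ pairs in $S'\times(S\setminus S')$ have a common neighbor $h$ in $H$. Such an $h$ has only one neighbor in $S\setminus S'$, so it accounts for $\sigma(h)-1$ pairs. By \eqref{eq:sigma}, $|S'|=O(q^{2/3})$.

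Now discard the edges $xs$ with $x\in X$ for which $s\notin N_H(\phi(x))$, or $s\in X\cup\phi(X)$, or $s$ is adjacent in $G$ to another vertex of $X\cup\phi(X)$. There are $O(1)$ edges of the last two kinds. The remaining edges go to distinct edges of $H$.
\end{proof}

In this setting, let $L$ be the number of loops of $H$, let $Y=V(H)\setminus\phi(V(G))$, and let $j=|Y|$. By \eqref{eq:eH},
\begin{equation}\label{eq:eta}
-o(q)\le\eta:=e(H-Y)-e(G)=E_q-e(G)+\frac{(r+1)q-L}2-jq+O(1).
\end{equation}
When $\phi$ is injective, we identify $V(G)$ with its image. Then $G$ misses $\eta+o(q)$ edges of $H-Y$, so Lemma \ref{lem:paths} shows that
\begin{equation}\label{eq:inj}
\mbox{if $\phi$ is injective and $\eta\le0.9q$, then $G\subseteq H$.}
\end{equation}

\subsection{Changing the edges at one vertex}

The next lemma is the source of the exact constant.

\begin{lem}\label{lem:one}
Let $H$ be a polar configuration of excess zero, and let $G$ be a $C_4$-free graph on $V(H)$ with $e(G)\ge e(H)-q+3$. If $G-u\subseteq H$ for some vertex $u$, then $G\subseteq H$.
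\end{lem}

\begin{proof}
Throughout, $N(\cdot)$ and common neighbors refer to $H$, loops included. So any two distinct vertices have exactly one common neighbor. Take a counterexample with $S=N_G(u)$ as small as possible. Put
$$S_0=S\cap N(u),\quad S_1=S\setminus N(u),\quad b=|S_0|,\quad\rho=|S_1|,\quad s=b+\rho.$$
By Lemma \ref{lem:paths}, $e(G)\le e(H)-(q-1)+\rho$, so $\rho\ge2$. Let $\Gamma$ be $H[S]$ with its loops erased.

\medskip\noindent
(i) \emph{The common neighbor of any two vertices of $S$ lies in $S\cup\{u\}$.}

Suppose that $h\notin S\cup\{u\}$ has two neighbors in $S$. One of them, say $v$, has $hv\notin E(G)$. Replace $uv$ by $hv$. A $4$-cycle in the new graph would have to contain both $u$ and $hv$, but neither $h$ nor $v$ is now adjacent to $u$. As $\rho\ge2$, we obtain a smaller counterexample.

\medskip\noindent
(ii) \emph{$G[S]$ is a perfect matching of $\Gamma$.}

Clearly $G[S]$ has maximum degree at most one. Suppose that $v$ is isolated in it. If $v$ has a neighbor $h$ in $\Gamma$, then replacing $uv$ by $hv$ creates no $4$-cycle, and gives a smaller counterexample. If not, then by (i) the common neighbor of $v$ and any other vertex of $S$ is $u$. This gives $\rho=0$, a contradiction.

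\medskip
Let $\epsilon=0$ if $u$ is looped and $\epsilon=1$ otherwise. By (ii), $e(G)\le e(H)-(q+\epsilon)-e(\Gamma)+3s/2$. Hence
\begin{equation}\label{eq:Gamma}
2e(\Gamma)\le3s-6-2\epsilon.
\end{equation}
Note that if $u$ is looped, then $S_0$ spans no edge and no loop.

\medskip\noindent
(iii) \emph{If $u$ is looped and $p\in S_0$ has only one neighbor $h$ in $\Gamma$, then $h\in S_1$ and $S_1\subseteq N(h)$. In particular, $h$ is looped.}

Indeed $h\notin S_0$, and by (i) the common neighbor of $p$ and any vertex of $S_1$ must be $h$.

\medskip\noindent
(iv) \emph{Every $v\in S_1$ has $d_\Gamma(v)\ge\max\{3,b-1\}$. If $d_\Gamma(v)=b-1$, then $v$ is looped.}

The common neighbors of $v$ with the vertices of $S_0$ are distinct and lie in $S$. So $|N(v)\cap S|\ge b$, and it remains to prove that $\alpha:=d_\Gamma(v)\ge3$. By (i), every vertex of $\Gamma$ is within distance two of $v$. A breadth-first tree from $v$ therefore has $s-1$ edges, all meeting $N_\Gamma(v)$. At least $s/2-\alpha$ edges of the matching avoid $N_\Gamma(v)$. Thus $2e(\Gamma)\ge3s-2-2\alpha$, and \eqref{eq:Gamma} gives $\alpha\ge2$ for every $v\in S_1$.

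Suppose that $\alpha=2$. Then $u$ is looped, and $\Gamma$ has no edges other than those just counted. Let $N_\Gamma(v)=\{h_1,h_2\}$, where $h_1$ is matched to $v$. Then $h_1h_2\notin E(\Gamma)$, and the vertex $p$ matched to $h_2$ has degree one in $\Gamma$. So $p\in S_0$. By (iii), $h_2$ is looped and $h_1\in S_0$. Hence neither $v$ nor $h_1$ is looped. Now no vertex of $N(v)\cap(S\cup\{u\})=\{h_1,h_2\}$ is a neighbor of $h_1$, contradicting (i).

\medskip
Assume first that $u$ is looped. At most one vertex of $S_0$ has degree one in $\Gamma$, since by (ii) and (iii) two of them would give two adjacent looped vertices. So $2e(\Gamma)\ge\rho\max\{3,b-1\}+2b-1$. Also $\rho\ge b$ by (ii). This lower bound is at least $3s-5$ if $b\le4$, and at least $3s-1$ if $b\ge5$. Both contradict \eqref{eq:Gamma}.

Assume now that $u$ is not looped. Then
$$\rho\max\{3,b-1\}+b\le2e(\Gamma)\le3\rho+3b-8.$$
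This gives $b\ge4$ and then $(\rho-2)(b-4)\le0$, so equality holds throughout. Thus every vertex of $S_0$ has degree one, and every vertex of $S_1$ has degree $b-1$ and is looped. So $S_1$ is independent, whence $\rho(b-1)\le b$. This is impossible for $\rho\ge2$ and $b\ge4$.
\end{proof}

\subsection{The completion of the proof of Theorem \ref{thm:main}}

Under either hypothesis we have $e(G)\ge E_q-q+3$, so Lemma \ref{lem:map} applies with $K=3$. Here $j\ge r$, with equality exactly when $\phi$ is injective. By \eqref{eq:eta},
$$-o(q)\le\eta\le\tfrac12\big((r+3-2j)q-L\big)+O(1).$$
If $r\le1$, then $L\ge k$ by Theorem \ref{thm:baer} and Lemma \ref{lem:loops}. So either $r=0$ and $j\le1$, or $1\le r=j\le3$.

\begin{claim}
$r=0$.
\end{claim}

\begin{proof}
Otherwise $\phi$ is injective and $\eta\le q/2+O(1)$, so $G\subseteq H-Y$ by \eqref{eq:inj}. Let $Y$ span $e_Y$ edges and $\ell_Y\le L$ loops. Exactly $rk-\ell_Y-e_Y$ edges meet $Y$, so
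$$e(G)\le E_q-\frac{(r-1)k+L}2+e_Y+\ell_Y.$$
Recall that looped vertices are nonadjacent and lie in no triangle.

If $r=3$, then $e_Y+\ell_Y/2\le3$, so $e(G)\le E_q-q+2$, a contradiction.

If $r=2$, then $e_Y+\ell_Y/2\le3/2$. So $e(G)\le E_q-q/2+1$, and (B) fails. Thus (A) holds, and $L\ge q-2$ by Lemma \ref{lem:loops}. But $e_Y+\ell_Y\le2$, so $e(G)\le E_q-q+5/2$, a contradiction.

If $r=1$, then Lemma \ref{lem:loops} shows that $q$ is exceptional and $e(G)<E_q-k/2+1$. So both (A) and (B) fail.
\end{proof}

\begin{claim}
We can identify $V(G)$ with $V(H)$ so that $G-u\subseteq H$ for some vertex $u$.
\end{claim}

\begin{proof}
Suppose that $j=1$, say $Y=\{a\}$. Then $\eta\le O(1)$, and exactly two vertices of $G$ have the same image. Their degrees sum to at most $k+o(q)$, so one of them, $u$, has degree at most $q/2+o(q)$. Use $\phi$ to identify the vertices of $G-u$ and $H-a$. Then $G-u$ misses at most $q/2+o(q)$ edges of $H-a$, so $G-u\subseteq H-a$ by Lemma \ref{lem:paths}. Now identify $u$ with $a$.

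Suppose that $j=0$. Then $\phi$ is a bijection, and $D=E(H)\setminus E(G)$ has size at most $q+o(q)$. Let $uv$ and $u'v'$ be distinct edges of $E(G)\setminus E(H)$, say with $u'\notin\{u,v\}$. Each of $\dP(uv)$ and $\dP(u'v')$ uses at least $q-1$ edges of $D$. So at least $q-o(q)$ edges of $D$ are used by both.

Consider such an edge which avoids $\{u,v\}\cap\{u',v'\}$. Either it meets $\{u,v\}\triangle\{u',v'\}$, or it is a middle edge in both families. In the second case it contains the common neighbor of $u'$ with $u$ or with $v$. By Lemma \ref{lem:paths}, there are only $O(1)$ edges of either kind. Hence $uv$ and $u'v'$ have a common end, which is incident with at least $q-o(q)$ edges of $D$. At most one vertex has that many edges of $D$, so all edges of $E(G)\setminus E(H)$ share one vertex.
\end{proof}

Since $e(H)\le E_q$, Lemma \ref{lem:one} now shows that $G$ lies in the polarity graph given by $H$. A different polarity graph on $V(G)$ containing $G$ would, after exchanging the two if necessary, have an edge $uv\notin E(H)$. Then $G+uv$ is $C_4$-free, and Lemma \ref{lem:paths} gives $e(G)\le E_q-q+1$. This contradiction proves uniqueness, and with it Theorem \ref{thm:main}. \qed

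\section{Tur\'an numbers}\label{sec:turan}

\begin{proof}[Proof of Theorem \ref{thm:turan}]
Apply Lemma \ref{lem:map} with $K=t+3$. We have $j=r+t+i$ for some $i\ge0$, and $i=0$ exactly when $\phi$ is injective. By \eqref{eq:eta},
$$-o(q)\le\eta\le0.49q+\frac{(1-r)q-L}2-iq+O(1).$$
Since $L\ge k$ when $r\le1$, the fraction is negative for $r=0$ and at most $-q/2$ for $r\ge1$. Therefore $r=i=0$ and $\eta\le q/2$, and $G\subseteq H$ by \eqref{eq:inj}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:turan}]
If $q$ is a prime power, deleting $t$ absolute points from an orthogonal polarity graph leaves $E_q-tq$ edges. So Theorem \ref{thm:turan} applies to every extremal graph, and by maximality the subgraph is induced.

For any large $q$, a $C_4$-free graph on $n-t$ vertices with at least $E_q-tq$ edges lies in a polarity graph with a set $Y$ of $t$ vertices removed. It thus has at most $E_q-tk+e_Y+\ell_Y$ edges, where $Y$ spans $e_Y$ edges and contains $\ell_Y$ absolute points. For $t=1,2,3$, the sum $e_Y+\ell_Y$ is at most $1,2,4$ respectively. These values are attained by one absolute point, by two absolute points, and by two absolute points together with their common neighbor.
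\end{proof}

\section{Supersaturation}\label{sec:super}

\begin{proof}[Proof of Corollary \ref{cor:super}]
Here $\ex(n,C_4)=E_q$ by Theorem \ref{thm:F}, and $q$ is not exceptional. By Lemma \ref{lem:paths}, joining two absolute points of an orthogonal polarity graph creates exactly $q-1$ copies of $C_4$.

Suppose that $G$ has $n$ vertices, $E_q+1$ edges and at most $q-2$ copies of $C_4$. Deleting an edge from each copy leaves at least $E_q-q+3$ edges. By Theorem \ref{thm:main}, what remains lies in a polarity graph $H$. Then $s=|E(G)\setminus E(H)|$ satisfies $1\le s\le q-2$, and $G$ misses at most $s-1$ edges of $H$. For each $uv\in E(G)\setminus E(H)$, at least $(q-1)-(s-1)$ paths of $\dP(uv)$ lie in $G$. So $G$ has at least $s(q-s)\ge q-1$ copies of $C_4$, a contradiction.
\end{proof}

\section{Concluding remarks}\label{sec:end}

We have not determined the threshold for exceptional $q$, where only part (B) of Theorem \ref{thm:main} is available. The proof shows that (A) could fail there only through a polar configuration of excess one or two. In the first case, identifying the ends of each edge of $U$ would give a biplane with block size $q+1$, and no biplanes of large block size are known.

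He, Ma and Yang \cite{HMY2} asked whether stability in edit distance holds with far fewer edges. Theorem \ref{thm:structure} gives such a statement down to $E_q-Kq$ for every fixed $K$, with polar configurations in place of polarity graphs. Excluding configurations of positive excess appears to be hard. For example, a Sidon set $S$ of size $q+1$ in $\mathbb Z_{q^2+q+3}$ would give one of excess two, by joining $x$ and $y$ when $x+y\in S$. Deleting two of its looped vertices would leave $E_q-q+1$ edges, just two short of the bound in (A). It would be interesting to decide whether, for each fixed $r\ge1$, polar configurations of excess $r$ exist for only finitely many $q$.

\begin{thebibliography}{99}
\bibitem{Ba} R. Baer, Polarities in finite projective planes, \emph{Bull. Amer. Math. Soc.} 52 (1946), 77--93.
\bibitem{Br} W. G. Brown, On graphs that do not contain a Thomsen graph, \emph{Canad. Math. Bull.} 9 (1966), 281--285.
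\bibitem{Bk} R. H. Bruck, Finite nets II. Uniqueness and imbedding, \emph{Pacific J. Math.} 13 (1963), 421--457.
\bibitem{BR} R. H. Bruck and H. J. Ryser, The nonexistence of certain finite projective planes, \emph{Canad. J. Math.} 1 (1949), 88--93.
\bibitem{DP} C. Delorme and G. Pineda-Villavicencio, On graphs with cyclic defect or excess, \emph{Electron. J. Combin.} 17 (2010); arXiv:1010.5841.
\bibitem{ERS} P. Erd\H{o}s, A. R\'enyi and V. T. S\'os, On a problem of graph theory, \emph{Studia Sci. Math. Hungar.} 1 (1966), 215--235.
\bibitem{ES} P. Erd\H{o}s and M. Simonovits, Cube-supersaturated graphs and related problems, in \emph{Progress in Graph Theory}, Academic Press, 1984, 203--218.
\bibitem{FKNW} F. A. Firke, P. M. Kosek, E. D. Nash and J. Williford, Extremal graphs without 4-cycles, \emph{J. Combin. Theory Ser. B} 103 (2013), 327--336.
\bibitem{Fu83} Z. F\"uredi, Graphs without quadrilaterals, \emph{J. Combin. Theory Ser. B} 34 (1983), 187--190.
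\bibitem{Fu96} Z. F\"uredi, On the number of edges of quadrilateral-free graphs, \emph{J. Combin. Theory Ser. B} 68 (1996), 1--6.
\bibitem{FS} Z. F\"uredi and M. Simonovits, The history of degenerate (bipartite) extremal graph problems, in \emph{Erd\H{o}s Centennial}, Springer, 2013, 169--264.
\bibitem{HMY1} J. He, J. Ma and T. Yang, Some extremal results on 4-cycles, \emph{J. Combin. Theory Ser. B} 149 (2021), 92--108.
\bibitem{HMY2} J. He, J. Ma and T. Yang, Some exact results on 4-cycles: stability and supersaturation, \emph{CSIAM Trans. Appl. Math.} 4 (2023), 74--128; arXiv:1912.00986.
\bibitem{Lo} A. London, Spanning-tree extremality in $C_4$-free graphs, arXiv:2602.21639.
\bibitem{MY} J. Ma and T. Yang, Upper bounds on the extremal number of the 4-cycle, \emph{Bull. Lond. Math. Soc.} 55 (2023); arXiv:2107.11601.
\bibitem{Pa} T. D. Parsons, Ramsey graphs and block designs I, \emph{Trans. Amer. Math. Soc.} 209 (1975), 33--44.
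\end{thebibliography}

\end{document}
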